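\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vint}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dv}{\,\mathrm{d}v}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dxi}{\,\mathrm{d}\xi}
\newcommand{\CalR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}

\title[Uniqueness for the Landau-Coulomb equation]{A Short Proof of Uniqueness for the Homogeneous Landau-Coulomb Equation in $L^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nonnegative weak solution of the homogeneous Landau-Coulomb equation with $\vint{v}^3 f\in C([0,T];L^{3/2}(\R^3))$ is determined by its initial datum. This contains the uniqueness theorem of Gualdani and Sun, which assumes a weight of order at least $5$ and a space-time bound on $\nabla f^{3/4}$. The proof is an unweighted $L^2$ estimate for the difference $A[f]-A[g]$ of the diffusion matrices of two solutions. Two pointwise identities reduce this estimate to a single error term, which is controlled by the Sobolev and Hardy-Littlewood-Sobolev inequalities.
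\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the Landau-Coulomb equation
\begin{equation}\label{eq:Landau}
 \partial_t f=\nabla\cdot\bigl(A[f]\nabla f-f\nabla a[f]\bigr),
 \qquad f|_{t=0}=f^{in},\qquad v\in\R^3,
\end{equation}
whose coefficients are
\begin{equation}\label{def:A}
 A[f]=K*f,\qquad
 K(z)=\frac{1}{8\pi|z|}\Bigl(I-\frac{z\otimes z}{|z|^2}\Bigr),\qquad
 a[f]=\Tr A[f]=\frac{1}{4\pi|\cdot|}*f .
\end{equation}
We give a short proof of the uniqueness theorem of Gualdani and Sun \cite{GS}, under weaker hypotheses. Write $\vint{v}=(1+|v|^2)^{1/2}$.

\begin{main}
Let $T>0$, and let $f^{in}\ge0$ satisfy $\vint{v}^3f^{in}\in L^{3/2}(\R^3)$ and $\norm{f^{in}}_{L^1}=1$. Then \eqref{eq:Landau} has at most one nonnegative weak solution such that
\begin{equation}\label{cond:soln}
 \vint{v}^3f\in C([0,T];L^{3/2}(\R^3)).
\end{equation}
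In particular, for every $k_0\ge5$, it has at most one nonnegative $H$-solution such that
\begin{equation}\label{cond:GS}
 \vint{v}^{k_0}f\in C([0,T];L^{3/2}(\R^3)),\qquad
 \vint{v}^{-\frac32+\frac{3k_0}{4}}\nabla (f^{3/4})\in L^2((0,T)\times\R^3).
\end{equation}
\end{main}

The second assertion is the main theorem of \cite{GS}. Here $f$ is called a \emph{weak solution} if, for every $\phi\in C_c^\infty([0,T)\times\R^3)$,
\begin{equation}\label{def:weak}
 -\int f^{in}\phi(0)\dv-\int_0^T\!\!\int f\,\partial_t\phi\dv\dt
 =\int_0^T\!\!\int\bigl(fA[f]:\nabla^2\phi+2f\nabla a[f]\cdot\nabla\phi\bigr)\dv\dt .
\end{equation}
The $H$-solutions of Villani \cite{V} are weak solutions by Desvillettes \cite[Corollary 1.1]{D}, and \cite{GS} takes the weak formulation as their definition.\footnote{The factor $2$ in \eqref{def:weak}, which comes from integrating \eqref{eq:Landau} by parts, is absent from the display in \cite{GS}. Our proof works with any constant in its place: this only multiplies the term $I_3$ in Section~\ref{sec:apriori} by a constant.} We use no other property of $H$-solutions.

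Guillen and Silvestre \cite{GuS} proved that smooth solutions of \eqref{eq:Landau} do not blow up, and Golding, Gualdani and Loher \cite{GGL} constructed global solutions from data in weighted $L^{3/2}$. Fournier \cite{F} proved uniqueness in $L^1(0,T;L^\infty)$, and Chern and Gualdani \cite{CG} treated weighted classes with integrability exponent $p>3/2$. For $L^{3/2}$ data the expected smoothing rate is $\norm{f(t)}_{L^\infty}\lesssim 1/t$, which just misses Fournier's condition.

Two works reach the critical scale, both by energy estimates in negative Sobolev spaces. He, Ji and Luo \cite{HJL} use dyadic decompositions in velocity and frequency to obtain uniqueness in a weighted, logarithmically strengthened version of $H^{-1/2}$; see \cite{DGJ} for the Boltzmann analogue. Gualdani and Sun \cite{GS}, whose work is the closest to ours, estimate $(I-\Delta)^{-1}(\vint{v}^2(f-g))$ in $L^2$ for two solutions $f,g$. They deduce that the solutions of \cite{GGL} are unique. Their proof relies on weighted bounds for the Bessel potential, on a long list of commutator terms, and on the gradient bound in \eqref{cond:GS}.

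\medskip
\noindent{\bf Methodology.}
As in \cite{GS}, we measure $w=f-g$ in a norm of order $-2$. We let the equation choose the norm, and estimate
\[
 B=A[f]-A[g]=A[w]\quad\text{in }L^2(\R^3),
\]
without a weight. The coefficients generated by $w$ are then $B$, its trace and their first derivatives, so no nonlocal operator has to be commuted with anything. Two identities do the rest.

First, the drift $f\nabla a[f]$ is the divergence of a Maxwell stress tensor, so that \eqref{eq:Landau} takes the form $\partial_tf=\nabla^2:S[f]$ (Lemma~\ref{lem:stress}). This replaces the rough factor $f$ in the drift by $\nabla a[f]$, and is the reason why no bound on $\nabla f^{3/4}$ is needed. Second, $B$ is a Hessian, so that $wB_{ij}$ equals $\partial_iB:\partial_jB$ up to a divergence (Proposition~\ref{prop:I1}). With $h=(f+g)/2$, the outcome is
\begin{equation}\label{eq:summary}
 \frac12\frac{\mathrm d}{\mathrm dt}\int|B|^2\dv+\int A_{ij}[h]\,\partial_iB:\partial_jB\dv+\int h|B|^2\dv
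 \le C\int|\nabla A[h]|\,|B|\,|\nabla B|\dv .
\end{equation}
To absorb the right-hand side, we split $\nabla A[h]$ into a bounded part and a part that is small in $L^3$.

Several ingredients are borrowed. The representation of $A[f]$ as a Hessian is due to Rosenbluth, MacDonald and Judd \cite{RMJ}. Up to a constant, $\norm{B}_{L^2}^2=\norm{f-g}_{\dot H^{-2}}^2$ is the energy distance of statistics \cite{SR}. The stress tensor is classical in electrostatics and is a standard tool in modulated energy estimates \cite{Se}. For the isotropic Landau model, a formulation with two derivatives outside a quadratic expression is used in \cite{GGN}. Splitting a critical quantity into a regular part and a small part is familiar from the uniqueness theory for the Navier-Stokes equations in $C([0,T];L^3)$ \cite{FLT}, and is used in both \cite{HJL} and \cite{GS}. What we add is the use of $B$ as the unknown and the inequality \eqref{eq:summary}.

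Gualdani and Sun ask whether continuity in time with values in $L^{3/2}$ suffices for uniqueness, without the gradient bound. The Main Theorem shows that it does in the weighted class \eqref{cond:soln}. We make no claim for exponents below $3/2$.

\medskip
\noindent{\bf Notation:}
Integrals without a domain are over $\R^3$, and repeated indices are summed. For matrices, $M:N=M_{ij}N_{ij}$ and $\nabla^2:M=\partial_i\partial_jM_{ij}$. All tensors carry the Euclidean norm. The Fourier transform in $v$ is unitary, and $\partial_j$ has symbol $i\xi_j$. We set $L^{3/2}_3=\{u:\vint{v}^3u\in L^{3/2}\}$ and $X=L^{6/5}\cap L^{3/2}$. By H\"older's inequality, $L^{3/2}_3\subset L^1\cap L^{3/2}\subset X$ continuously. Moreover $C_c^\infty$ is dense in $X$. The letter $C$ stands for constants whose value may vary.

\section{Technical Lemmas}

We use two classical inequalities on $\R^3$ (see \cite[Chapter V]{St}). The Hardy-Littlewood-Sobolev (HLS) inequality states that
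\[
 \norm{|\cdot|^{-\lambda}*u}_{L^q}\le C\norm{u}_{L^p},\qquad
 1+\tfrac1q=\tfrac1p+\tfrac\lambda3,\quad 1<p<q<\infty,\quad 0<\lambda<3.
\]
The Sobolev inequality and its dual state that
\begin{equation}\label{ineq:Sob}
 \norm{u}_{L^6}\le C\norm{\nabla u}_{L^2}\quad(u\in H^1),\qquad
 \norm{|\xi|^{-1}\hat u}_{L^2}\le C\norm{u}_{L^{6/5}}\quad(u\in L^{6/5}).
\end{equation}

Since $|K(z)|\le C|z|^{-1}$ and $|\nabla K(z)|\le C|z|^{-2}$, HLS gives
\begin{equation}\label{ineq:HLS}
 \norm{A[u]}_{L^6}+\norm{\nabla A[u]}_{L^2}+\norm{\nabla A[u]}_{L^3}\le C\norm{u}_X .
\end{equation}
The kernel $K$ is the Hessian of $|z|/8\pi$, and its trace is the fundamental solution of $-\Delta$. Hence, for $u\in X$,
\begin{equation}\label{eq:structure}
 \partial_kA_{ij}[u]\ \text{is symmetric in }i,j,k,\qquad
 \partial_jA_{ij}[u]=\partial_ia[u],\qquad -\Delta a[u]=u,
\end{equation}
and $\widehat{A[u]}=|\xi|^{-4}(\xi\otimes\xi)\,\hat u$ if also $u\in L^1$.

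The first lemma puts the equation in double divergence form.

\begin{lem}\label{lem:stress}
The quadratic map
\[
 S[f]=fA[f]+2\nabla a[f]\otimes\nabla a[f]-|\nabla a[f]|^2I
\]
is continuous from $X$ to $L^{6/5}$. Every weak solution $f$ satisfying \eqref{cond:soln} obeys
\begin{equation}\label{eq:double-div}
 f(t)-f^{in}=\nabla^2:\int_0^tS[f(s)]\ds,\qquad 0\le t\le T,
\end{equation}
in the sense of distributions, and $\int f(t)\dv=\int f^{in}\dv$.
\end{lem}

\begin{proof}
Continuity follows from \eqref{ineq:HLS} and H\"older's inequality, because $\frac56=\frac23+\frac16=\frac12+\frac13$. For $u\in C_c^\infty$, the relation $-\Delta a[u]=u$ gives
\[
 \nabla\cdot\bigl(2\nabla a[u]\otimes\nabla a[u]-|\nabla a[u]|^2I\bigr)=-2u\nabla a[u].
\]
By density this holds in distributions for all $u\in X$, since $u\mapsto u\nabla a[u]$ is continuous from $X$ to $L^1$. The right-hand side of \eqref{def:weak} therefore equals $\int_0^T\!\int S[f]:\nabla^2\phi\dv\dt$. Taking $\phi=\theta(t)\varphi(v)$ and using continuity in time, we obtain \eqref{eq:double-div}.

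Finally, test \eqref{eq:double-div} with $\chi(v/R)$, where $\chi\in C_c^\infty$ and $\chi(0)=1$. The Hessian of this function has $L^6$ norm $CR^{-3/2}$, so letting $R\to\infty$ gives conservation of mass.
\end{proof}

The second lemma bounds the diffusion matrix. Part (A) is well known (compare \cite{DV}), and the division into two regions in part (B) follows \cite[Lemma 2.2]{GS}. We prove both.

\begin{lem}\label{lem:A}
Let $h\in C([0,T];L^{3/2}_3)$ be nonnegative, with $\int h(t)\dv=1$ for all $t$.

\noindent{\rm(A)} There is $c_0>0$ such that $e\cdot A[h(t)](v)\,e\ge c_0\vint{v}^{-3}|e|^2$ for all $t\in[0,T]$, all $e\in\R^3$ and almost all $v$.

\noindent{\rm(B)} For every $\epsilon>0$ there are a constant $C_\epsilon$ and a function $\rho(t,v)\ge0$ such that
\[
 |\nabla A[h(t)]|\le C_\epsilon\vint{v}^{-2}+\vint{v}^{-3}\rho(t),\qquad
 \norm{\rho(t)}_{L^3}\le\epsilon,\qquad 0\le t\le T .
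\]
\end{lem}

\begin{proof}
(A) Let $|e|=1$, and let $d(z)$ be the distance from $z$ to the line $v+\R e$. Then $e\cdot K(v-z)e=d(z)^2/(8\pi|v-z|^3)$. Put $U=\{z:|z|\le R,\ d(z)\ge r\}$. By H\"older's inequality,
\[
 \int_{U^c}h\dz\le\norm{\vint{z}^3h}_{L^{3/2}}\Bigl(\int_{U^c}\vint{z}^{-9}\dz\Bigr)^{1/3}
 \le C\,(R^{-6}+Rr^2)^{1/3}\le\frac12,
\]
if we fix $R\ge1$ large and then $r>0$ small, independently of $t,v,e$. So $U$ carries at least half of the mass, and $e\cdot A[h]e\ge r^2/(16\pi(|v|+R)^3)$.

(B) For $N>0$ let $H_N=(\vint{\cdot}^3h-N)_+$. If $|v-z|\le\vint{v}/2$, then $\vint{z}\ge\vint{v}/2$, and so $h(z)\le8\vint{v}^{-3}(N+H_N(z))$. On the complementary region, $|v-z|^{-2}\le4\vint{v}^{-2}$. Therefore
\[
 |\nabla A[h](v)|\le C\int\frac{h(z)}{|v-z|^2}\dz
 \le C(1+N)\vint{v}^{-2}+C\vint{v}^{-3}\bigl(|\cdot|^{-2}*H_N\bigr)(v).
\]
By HLS, the function $\rho=C|\cdot|^{-2}*H_N$ satisfies $\norm{\rho(t)}_{L^3}\le C\norm{H_N(t)}_{L^{3/2}}$. The functions $t\mapsto\norm{H_N(t)}_{L^{3/2}}$ are continuous on $[0,T]$ and decrease to $0$ as $N\to\infty$. By Dini's theorem the convergence is uniform, so it suffices to take $N$ large.
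\end{proof}

\section{{\it A Priori} Estimates}\label{sec:apriori}

Let $f,g$ be nonnegative weak solutions satisfying \eqref{cond:soln}, with the same datum $f^{in}$ of mass one. Set
\[
 h=\tfrac12(f+g),\quad A=A[h],\quad a=a[h],\qquad\quad
 w=f-g,\quad B=A[w],\quad b=a[w].
\]
By Lemma~\ref{lem:stress}, $h$ has mass one, so Lemma~\ref{lem:A} applies to it. Since $S$ is quadratic,
\[
 \Sigma:=S[f]-S[g]
 =wA+hB+2(\nabla a\otimes\nabla b+\nabla b\otimes\nabla a)-2(\nabla a\cdot\nabla b)I .
\]
We show in Section~\ref{sec:unique} that the time derivative of $\frac12\norm{B}_{L^2}^2$ is
\begin{equation}\label{decomp}
\begin{aligned}
 -\int B:\Sigma\dv
 &=-\int wA:B\dv-\int h|B|^2\dv-\int\nabla a\cdot(4B-2bI)\nabla b\dv\\
 &=:I_1+I_2+I_3 .
\end{aligned}
\end{equation}
In this section we bound \eqref{decomp} at a fixed time. The only error term is
\[
 \CalR=\int|\nabla A|\,|B|\,|\nabla B|\dv,
\]
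which is finite by \eqref{ineq:HLS}.

\subsection{Estimate of $I_1$}

\begin{prop}\label{prop:I1}
There is an absolute constant $C$ such that
\[
 I_1\le-\int A_{ij}\,\partial_iB_{kl}\,\partial_jB_{kl}\dv+C\CalR .
\]
\end{prop}

\begin{proof}
Suppose first that $h$ and $w$ are arbitrary functions in $C_c^\infty$. By the product rule and \eqref{eq:structure},
\begin{align*}
 \partial_k(B_{ij}\partial_kb)&=\partial_kB_{ij}\,\partial_kb-wB_{ij},\\
 \partial_j(B_{ik}\partial_kb)&=\partial_kB_{ij}\,\partial_kb+B_{ik}\,\partial_j\partial_kb,\\
 \partial_l(B_{ik}\partial_jB_{kl})&=\partial_iB_{kl}\,\partial_jB_{kl}+B_{ik}\,\partial_j\partial_kb .
\end{align*}
Subtracting the first and third lines from the second gives
\[
 wB_{ij}=\partial_iB_{kl}\,\partial_jB_{kl}-\partial_k(B_{ij}\partial_kb)+\partial_j(B_{ik}\partial_kb)-\partial_l(B_{ik}\partial_jB_{kl}).
\]
Multiply by $A_{ij}$ and integrate by parts. There are no boundary terms, because $|A||B||\nabla B|=O(|v|^{-4})$. Thus
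\begin{equation}\label{eq:I1}
\begin{aligned}
 \int wA:B\dv&=\int A_{ij}\,\partial_iB_{kl}\,\partial_jB_{kl}\dv\\
 &\quad+\int\bigl(\partial_kA_{ij}\,B_{ij}\,\partial_kb-\partial_jA_{ij}\,B_{ik}\,\partial_kb+\partial_lA_{ij}\,B_{ik}\,\partial_jB_{kl}\bigr)\dv .
\end{aligned}
\end{equation}
The three integrals in \eqref{eq:I1} are continuous in $(h,w)\in X\times X$. This follows from \eqref{ineq:HLS} and H\"older's inequality with exponents $(\frac32,6,6)$, $(6,2,3)$ and $(3,6,2)$ respectively. So \eqref{eq:I1} holds for all $h,w\in X$. Since $b=\Tr B$, its last integral is at most $C\CalR$ in absolute value.
\end{proof}

\subsection{Estimates of $I_2$ and $I_3$}
These terms need no integration by parts. Since $h\ge0$, $a=\Tr A$ and $b=\Tr B$,
\begin{equation}\label{est:I23}
 I_2\le0,\qquad |I_3|\le C\CalR .
\end{equation}

\subsection{Absorption of $\CalR$}

\begin{prop}\label{prop:absorb}
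There is a constant $\Lambda$, independent of $t\in[0,T]$, such that whenever $B(t)\in L^2$,
\[
 -\int B:\Sigma\dv\le\Lambda\norm{B}_{L^2}^2 .
\]
\end{prop}

\begin{proof}
Write $E=\norm{B}_{L^2}$ and $D=\norm{\vint{v}^{-3/2}\nabla B}_{L^2}$. The latter is finite by \eqref{ineq:HLS}. Proposition~\ref{prop:I1}, \eqref{est:I23} and Lemma~\ref{lem:A}(A) give
\[
 -\int B:\Sigma\dv\le-c_0D^2+C\CalR .
\]
By Sobolev's inequality, $\norm{\vint{v}^{-3/2}B}_{L^6}\le C(D+E)$. Hence Lemma~\ref{lem:A}(B) and H\"older's inequality give
\[
 \CalR\le C_\epsilon ED+\norm{\rho}_{L^3}\norm{\vint{v}^{-3/2}B}_{L^6}D
 \le C_\epsilon ED+C\epsilon(D+E)D .
\]
The constants denoted by $C$ here are absolute. We may therefore fix $\epsilon$ so small that
\[
 -\int B:\Sigma\dv\le-\frac{c_0}{2}D^2+C'ED\le\frac{(C')^2}{2c_0}E^2,
\]
with $C'$ independent of $t$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

It remains to prove the energy identity. We keep the notation of Section~\ref{sec:apriori}.

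\begin{prop}\label{prop:energy}
For every $t\in[0,T]$ we have $B(t)\in L^2$ and
\begin{equation}\label{eq:energy}
 \frac12\norm{B(t)}_{L^2}^2=-\int_0^t\!\!\int B:\Sigma\dv\ds .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:stress}, both $w$ and $\Sigma$ belong to $C([0,T];L^{6/5})$, and $w(t)=\nabla^2:\int_0^t\Sigma\ds$. Let $\Omega_n=\{1/n<|\xi|<n\}$. By \eqref{ineq:Sob}, $\hat\Sigma\in C([0,T];L^2(\Omega_n))$. Hence $\hat w\in C^1([0,T];L^2(\Omega_n))$, with $\hat w(0)=0$ and $\partial_t\hat w=-(\xi\otimes\xi):\hat\Sigma$. Since $\hat B=|\xi|^{-4}(\xi\otimes\xi)\hat w$ and $|\hat B|=|\xi|^{-2}|\hat w|$, it follows that
\[
 \frac12\int_{\Omega_n}|\hat B(t)|^2\dxi
 =\operatorname{Re}\int_0^t\!\!\int_{\Omega_n}|\xi|^{-4}\,\overline{\hat w}\,\partial_s\hat w\dxi\ds
 =-\operatorname{Re}\int_0^t\!\!\int_{\Omega_n}\overline{\hat B}:\hat\Sigma\dxi\ds .
\]
Using \eqref{ineq:Sob} again,
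\begin{equation}\label{est:pairing}
 \int|\hat B|\,|\hat\Sigma|\dxi\le\norm{|\xi|^{-1}\hat w}_{L^2}\norm{|\xi|^{-1}\hat\Sigma}_{L^2}
 \le C\norm{w}_{L^{6/5}}\norm{\Sigma}_{L^{6/5}},
\end{equation}
which is bounded on $[0,T]$. We can thus let $n\to\infty$, by monotone convergence on the left and dominated convergence on the right. In particular $B(t)\in L^2$. Finally, Parseval's identity $\int\overline{\hat B}:\hat\Sigma\dxi=\int B:\Sigma\dv$ holds for Schwartz $\Sigma$. It extends to $\Sigma\in L^{6/5}$ by \eqref{est:pairing} and the fact that $B\in L^6$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{eq:energy}, the function $t\mapsto\norm{B(t)}_{L^2}^2$ is continuous on $[0,T]$. By Proposition~\ref{prop:absorb}, it satisfies
\[
 \norm{B(t)}_{L^2}^2\le2\Lambda\int_0^t\norm{B(s)}_{L^2}^2\ds .
\]
Gr\"onwall's lemma gives $B=0$, and so $f-g=-\Delta\Tr B=0$ on $[0,T]$. The second assertion follows, because $H$-solutions are weak solutions and \eqref{cond:GS} implies \eqref{cond:soln}.
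\end{proof}

\begin{rmk}
The same proof gives stability. Let $f,g$ be nonnegative weak solutions satisfying \eqref{cond:soln}, with possibly different data of mass one. Then $w(0)$ has mean zero and a finite first moment, so $|\hat w(0,\xi)|\le C\min(|\xi|,1)$ and $B(0)\in L^2$. The right-hand side of \eqref{eq:energy} gains the term $\frac12\norm{B(0)}_{L^2}^2$, and we obtain
\[
 \norm{f(t)-g(t)}_{\dot H^{-2}}\le e^{\Lambda t}\norm{f^{in}-g^{in}}_{\dot H^{-2}},\qquad 0\le t\le T .
\]
The constant $\Lambda$ depends on $f$ and $g$ only through the constants of Lemma~\ref{lem:A}.
\end{rmk}

\end{document}
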